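\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Optimal Permutation Routing in Passive Optical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a passive optical network, that is, one without any switches, can route every permutation between $n$ transmitters and $n$ receivers using $O(\sqrt n)$ wavelengths. This matches the lower bound of Barry and Humblet and closes the gap left by the $O(\sqrt{n\lg n})$ upper bound of Aggarwal, Bar-Noy, Coppersmith, Ramaswami, Schieber and Sudan from 1994. The network can be made explicit, with a deterministic routing algorithm running in time $n^{1+o(1)}$.

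We also prove that two natural restrictions make $O(\sqrt n)$ wavelengths impossible. If each wavelength consists of disjoint broadcast stars, the optimal number is $\Theta(\sqrt{n\lg n})$. If calls must be routed online and never rearranged, then $\Omega(\sqrt{n\lg\lg n})$ wavelengths are needed in any network.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Permutation routing is the basic task of an interconnection network. There are $n$ transmitters and $n$ receivers, an adversary pairs them up, and all pairs must be connected at the same time. In a \emph{passive} optical network, also called switchless or non-reconfigurable, the interior of the network cannot react to the request. Where a signal goes is determined by its origin and its wavelength, and routing consists only of tuning the transmitters and receivers. The question is how many wavelengths this requires.

The simplest solution is a \emph{broadcast star}, which delivers every signal to every receiver and therefore needs $n$ wavelengths. To do better, one must reuse wavelengths. For instance, divide each side into $q$ groups, and let wavelength $\lambda$ carry signals from group $a$ to group $a+\lambda \bmod q$. Now $q$ wavelengths support $q^2$ simultaneous calls, but only if no two calls join the same two groups. Thus $\sqrt n$ wavelengths suffice for some permutations, and the difficulty is to serve all permutations with one fixed network.

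\subsection{Rearrangeable Networks}

\noindent{\bf The Model.}
We use the model of~\cite{BH94,ABC96}, in which a network is specified by saying which transmitters reach which receivers on each wavelength. The transmitters and the receivers are two disjoint copies of $[n]=\{1,\dots,n\}$, and we refer to both as \emph{terminals}. A \emph{network with $w$ wavelengths} is a sequence of bipartite graphs $G_1,\dots,G_w\subseteq[n]\times[n]$, where $(x,y)\in G_\lambda$ means that a signal sent by $x$ on wavelength $\lambda$ reaches $y$.

A \emph{call} is a pair $(x,y)\in[n]\times[n]$, and a \emph{matching} is a set of calls no two of which share a terminal. A matching $I$ is an \emph{induced matching} of $G$ if $I\subseteq G$ and $(x,y')\notin G$ for all distinct $(x,y),(x',y')\in I$. A \emph{routing} of a matching assigns a wavelength to each of its calls so that the calls assigned $\lambda$ form an induced matching of $G_\lambda$. In other words, on the wavelength to which it is tuned, each receiver hears its partner and nobody else. The network is \emph{rearrangeable} if every matching has a routing. Throughout, $\lg$ is the binary logarithm.

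\medskip\noindent{\bf Previous Work.}
Barry and Humblet~\cite{BH94} proved that a rearrangeable network has $\Omega(\sqrt n)$ wavelengths. The reason is that the tunings of the $2n$ terminals determine the permutation being routed. Hence $w^{2n}\ge n!$, and so $w\ge\sqrt{n/e}$. Aggarwal, Bar-Noy, Coppersmith, Ramaswami, Schieber and Sudan~\cite{ABC96} showed by a probabilistic argument that $O(\sqrt{n\lg n})$ wavelengths suffice, and gave explicit networks that use more. To our knowledge, neither the lower bound nor the upper bound has been improved since.

Induced matchings also arise in a related problem, where all $n^2$ calls are to be served over a shared channel in few rounds. Birk, Linial and Meshulam~\cite{BLM93}, and later Alon, Moitra and Sudakov~\cite{AMS12}, showed that graphs with many large induced matchings outperform designs based on buses for that task. There the traffic is known when the network is built, whereas here one network must handle $n!$ different requests.

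\medskip\noindent{\bf Our Contribution.}
We determine the optimal number of wavelengths up to a constant factor.

\begin{theorem}
\label{thm:main}
For every $n$, there is a rearrangeable network with $n$ transmitters, $n$ receivers and $O(\sqrt n)$ wavelengths.
\end{theorem}

The logarithm in the earlier bound reflects the fact that there are $2^{\Theta(n\lg n)}$ permutations to protect against. We absorb it by making each wavelength a random blow-up of a hypercube of dimension $\Theta(\lg n)$. The edges in any one direction form a large induced matching. A single wavelength can therefore operate in any of $\Theta(\lg n)$ modes, and the mode is selected purely by which terminals tune in. This lets the router choose among hash functions after seeing the permutation, although the network has no switches.

The proof of Theorem~\ref{thm:main} is probabilistic and self-contained. Replacing the hypercube by a graph with more modes, and the random functions by extractors, gives an explicit network.

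\begin{theorem}
\label{thm:explicit}
There are rearrangeable networks with $O(\sqrt n)$ wavelengths for which deterministic algorithms decide whether $(x,y)\in G_\lambda$ in time $n^{o(1)}$ and route any given matching in time $n^{1+o(1)}$.
\end{theorem}

\subsection{Block Networks and Online Routing}
In the two examples at the start of the paper, each $G_\lambda$ is a vertex-disjoint union of complete bipartite graphs. We call these complete bipartite graphs \emph{blocks}, and such a network a \emph{block network}. A block is a broadcast star and carries at most one call. Our networks are not of this form, and one may ask whether they could be.

One may also ask for a network in which calls arrive and depart one at a time, and each call keeps its wavelength until it departs. A network for which some online algorithm never has to refuse a call between idle terminals is called \emph{wide-sense nonblocking}. The $O(\sqrt{n\lg n})$ upper bound of~\cite{ABC96} holds under this stronger requirement. The best lower bound we know of is the $\Omega(\sqrt n)$ counting bound, which does not distinguish it from rearrangeability.

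\medskip\noindent{\bf Our Contribution.}
We show that each of these restrictions has an unbounded cost.

\begin{theorem}
\label{thm:block}
The minimum number of wavelengths in a rearrangeable block network is $\Theta(\sqrt{n\lg n})$.
\end{theorem}

\begin{theorem}
\label{thm:online}
Every wide-sense nonblocking network has $\Omega(\sqrt{n\lg\lg n})$ wavelengths.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:online} separate rearrangeable from wide-sense nonblocking passive networks. We do not determine the optimal order for the latter.

\section{Rearrangeable Networks}
\label{sec:upper}
In this section we prove Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:block}. We may assume that $n$ is large, since a broadcast star handles bounded $n$.

We route the calls in stages, halving their number in each stage, as is customary in conflict resolution~\cite{KG85}.

\begin{definition}
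For a real number $m>0$, a network is \emph{$m$-reducing} if every matching of at most $m$ calls has a routing after the removal of at most $m/2$ of its calls.
\end{definition}

\begin{lemma}
\label{lem:stages}
Suppose that for every $m\in[\sqrt n,n]$ there is an $m$-reducing network with at most $F\sqrt m$ wavelengths. Then there is a rearrangeable network with at most $(4F+1)\sqrt n$ wavelengths. If the given networks are block networks, then so is the resulting one.
\end{lemma}

\begin{proof}
Take the $m$-reducing networks for all $m=n/2^i\ge\sqrt n$ with $i\ge0$, on disjoint sets of wavelengths. Together they have at most $F\sqrt n\sum_{i\ge0}2^{-i/2}\le4F\sqrt n$ wavelengths. Applying them in order leaves fewer than $\sqrt n$ calls. Add $\lfloor\sqrt n\rfloor$ wavelengths whose graph is $[n]\times[n]$, and give each remaining call its own.
\end{proof}

Our reducing networks are built from bipartite graphs of the kind introduced by Ruzsa and Szemer\'edi~\cite{RS78}.

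\begin{definition}
An \emph{$(N,L,r)$-template} is a bipartite graph $R\subseteq[N]\times[N]$ together with $L$ pairwise edge-disjoint induced matchings $I_1,\dots,I_L$ of $R$, each with $r$ edges.
\end{definition}

\medskip\noindent{\bf Network from a Template.}
Fix an $(N,L,r)$-template and a number $m$ with $16N^2\le m\le n$. Put
\[
k=\lceil m/2\rceil,\qquad a=\lceil 2m/r\rceil,\qquad b=\left\lceil\frac{16N^2\ln n}{Lr}\right\rceil .
\]

\textit{Construction.}
We use $a+b$ wavelengths. For each wavelength $\lambda$, choose functions $f_\lambda,g_\lambda:[n]\to[N]$ uniformly and independently, and let
\[
G_\lambda=\{(x,y):(f_\lambda(x),g_\lambda(y))\in R\}.
\]
On wavelength $\lambda$, we say that the call $(x,y)$ \emph{hits} the pair $(f_\lambda(x),g_\lambda(y))$. We say that $\lambda$ is \emph{poor} for a matching $M$ if, for every $\ell$, fewer than $r/2$ edges of $I_\ell$ are hit by calls of $M$. We show below that the functions can be chosen so that
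\begin{equation}
\label{eq:poor}
\text{every matching of $k$ calls has fewer than $b$ poor wavelengths.}
\end{equation}

\textit{Routing.}
Given a matching of at most $m$ calls, repeat the following step while more than $m/2$ calls are unrouted. Choose $k$ unrouted calls and an unused wavelength $\lambda$ that is not poor for them. Choose $\ell$ such that they hit at least $r/2$ edges of $I_\ell$. For each of these edges, assign $\lambda$ to one call that hits it.

\textit{Analysis.}
Two calls $(x,y)$ and $(x',y')$ assigned $\lambda$ hit distinct edges of the induced matching $I_\ell$. Hence both lie in $G_\lambda$, and $(f_\lambda(x),g_\lambda(y'))\notin R$. The calls assigned $\lambda$ thus form an induced matching of $G_\lambda$. Each step routes at least $r/2$ calls, so at most $2m/r\le a$ wavelengths are in use at any time. By~\eqref{eq:poor}, a suitable unused wavelength always exists.

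It remains to establish~\eqref{eq:poor}. Fix a matching $M$ of $k$ calls and a wavelength $\lambda$. Since the calls share no terminals, the pairs that they hit are independent and uniform in $[N]\times[N]$. If $\lambda$ is poor, then all calls miss some set of at least $Lr/2$ of the $Lr$ edges of $I_1\cup\dots\cup I_L$. Therefore
\[
\Pr[\lambda\text{ is poor for }M]\le 2^{Lr}\exp\left(-\frac{kLr}{2N^2}\right)\le\frac12\exp\left(-\frac{kLr}{4N^2}\right),
\]
where we used $k\ge8N^2$ and $e^{2Lr}\ge2^{Lr+1}$. The wavelengths are independent, so the probability that at least $b$ of them are poor for $M$ is at most
\[
2^{a+b}\cdot2^{-b}\exp\left(-\frac{bkLr}{4N^2}\right)\le 2^a n^{-4k}\le n^{-3k}.
\]
The last step uses $a\le4k$ and $n\ge16$. There are at most $n^{2k}$ matchings of $k$ calls, so~\eqref{eq:poor} fails with probability at most $n^{-k}<1$. We have proved the following.

\begin{lemma}
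\label{lem:template}
Given an $(N,L,r)$-template $R$ and $16N^2\le m\le n$, there is an $m$-reducing network with
\[
\lceil 2m/r\rceil+\left\lceil 16N^2\ln n/(Lr)\right\rceil
\]
wavelengths, each of whose graphs has the form $\{(x,y):(f(x),g(y))\in R\}$.
\end{lemma}

\medskip\noindent{\bf Two Templates.}
A perfect matching is an $(N,1,N)$-template, and the network obtained from it is a block network. For $m\in[\sqrt n,n]$ and $N=\lfloor\sqrt{m/\lg n}\rfloor$, Lemma~\ref{lem:template} gives $O(\sqrt{m\lg n})$ wavelengths. With Lemma~\ref{lem:stages}, this proves the upper bound in Theorem~\ref{thm:block}.

The hypercube multiplies $L$ by a logarithm while losing only a factor of two in $r$.

\begin{lemma}
\label{lem:cube}
For every $L\ge1$ there is a $(2^L,L,2^{L-1})$-template.
\end{lemma}

\begin{proof}
Identify both sides with the subsets of $[L]$. Let $I_\ell=\{(A,A\cup\{\ell\}):\ell\notin A\}$ and $R=\bigcup_\ell I_\ell$. The $I_\ell$ are edge-disjoint matchings of size $2^{L-1}$. Suppose that $\ell\notin A\cup A'$ and $(A,A'\cup\{\ell\})\in R$. Then $A'\cup\{\ell\}$ is obtained by adding one element to $A$. That element must be $\ell$, so $A=A'$. Hence $I_\ell$ is induced.
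\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m\in[\sqrt n,n]$, let $N=2^L$ be the largest power of two with $16N^2\le m$. Then $N>\sqrt m/8$ and $L\ge\frac14\lg n-3$. Lemmas~\ref{lem:template} and~\ref{lem:cube} give an $m$-reducing network with $O(m/N+N\lg n/L)=O(\sqrt m)$ wavelengths. Now apply Lemma~\ref{lem:stages}.
\end{proof}

\section{Explicit Networks}
\label{sec:explicit}
We now prove Theorem~\ref{thm:explicit}. The modes will range over the seeds of an extractor, so we need more modes than the hypercube provides. We use a modular version of the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLN02}.

\begin{lemma}
\label{lem:torus}
Let $q\ge2$ be a power of two and let $\Gamma$ be the additive group $\Z_{2q}^{q^2}$. There are vectors $z_\ell\in\Gamma$ and maps $\kappa_\ell:\Gamma\to\{0,1,2,3\}$, indexed by $q^{q/2}$ values of $\ell$ and computable in time polynomial in $q$, with the following property. If
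\[
\kappa_\ell(\alpha)=\kappa_\ell(\alpha')\quad\text{and}\quad z_{\ell'}=z_\ell+\alpha'-\alpha,
\]
then $\ell'=\ell$ and $\alpha'=\alpha$.
\end{lemma}

The second ingredient is the strong extractor with constant entropy loss of Raz, Reingold and Vadhan~\cite{RRV02}; see also~\cite{DPVR12}. We state it for error $1/32$ and flat sources.

\begin{theorem}[\cite{RRV02}]
\label{thm:ext}
There is an integer constant $c_0\ge1$ such that for all integers $\nu$ and $\mu$ with $1\le\mu\le\nu-c_0$, there is a function $\Ext:\{0,1\}^\nu\times\{0,1\}^d\to\{0,1\}^\mu$ with $d=O(\lg^3\nu)$, computable in time polynomial in $\nu$, with the following property. If $x$ is uniform in a set of at least $2^{\mu+c_0}$ strings and $\sigma$ is an independent uniform seed in $\{0,1\}^d$, then $(\sigma,\Ext(x,\sigma))$ is within statistical distance $1/32$ of uniform.
\end{theorem}

Fix $m\in[\sqrt n,n]$, put $C=2^{c_0}$, and let $s$ be the largest power of two with $64Cs^2\le m$. View terminals as strings of length $\nu=\lceil\lg n\rceil$. By padding seeds, we may use the same $d=O((\lg\lg n)^3)$ for all output lengths. Put $D=2^d$.

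Apply Lemma~\ref{lem:torus} with the smallest power of two $q\ge8d$, so that $q^{q/2}\ge D^4$. Both $|\Gamma|$ and $D$ are powers of two of size $n^{o(1)}$, while $s=\Omega(n^{1/4})$. For large $n$ we may therefore define the cyclic group $V=\Z_{s/|\Gamma|}$, and $D^2$ divides $|V|$. Theorem~\ref{thm:ext} gives two families of $D$ functions each, indexed by their seeds:
\[
a_\sigma:[n]\to\Gamma\qquad\text{and}\qquad h_\tau:[n]\to V .
\]
For pairs of seeds $\tau=(\tau_1,\tau_2)$ and $\sigma=(\sigma_1,\sigma_2)$, define
\[
H_{\tau,\sigma}(x,y)=\bigl(h_{\tau_1}(x),\,h_{\tau_2}(y),\,a_{\sigma_1}(x),\,a_{\sigma_2}(y)\bigr)\in V^2\times\Gamma^2.
\]
The range has $s^2$ elements. The next lemma is the usual argument for repeated extraction~\cite{WZ99}.

\begin{lemma}
\label{lem:spread}
If $M$ is a matching of at least $32Cs^2$ calls, then $\E\,|H_{\tau,\sigma}(M)|\ge s^2/2$ for uniform and independent $\tau$ and $\sigma$.
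\end{lemma}

We prove both lemmas at the end of the section. We would like the router to choose $\tau$ and $\sigma$ freely. However, the functions $a_{\sigma_1},a_{\sigma_2}$ are what keeps different modes apart, so $\sigma$ has to be fixed for each wavelength. We therefore let $\sigma$ vary with the wavelength, and include in the mode a shift that moves each call through all values of $\sigma$.

\textit{Construction.}
A \emph{mode} is a pair $\ell=(\tau,j)$, where $\tau$ is a pair of seeds and $0\le j<D^2$. Identify the $D^4$ modes with distinct indices in Lemma~\ref{lem:torus}, and identify pairs of seeds with residues modulo $D^2$. The wavelengths are the $4s$ triples $(u,v,i)\in\Gamma\times V\times\{0,1,2,3\}$. Writing $\sigma=v\bmod D^2$, we put $(x,y)$ in $G_{(u,v,i)}$ if and only if some mode $\ell=(\tau,j)$ satisfies both
\begin{align}
h_{\tau_2}(y)-h_{\tau_1}(x)+j&=v,\label{eq:v}\\
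a_{\sigma_2}(y)-a_{\sigma_1}(x)-z_\ell&=u.\label{eq:u}
\end{align}
The graph does not depend on $i$.

\textit{Routing.}
Let $M$ be a matching of more than $m/2$ calls, listed in a fixed order, and consider a mode $\ell=(\tau,j)$. For each call $(x,y)\in M$, define $v$ by~\eqref{eq:v}, let $\sigma=v\bmod D^2$, define $u$ by~\eqref{eq:u}, and let $i=\kappa_\ell(a_{\sigma_1}(x))$. The \emph{signature} of the call is $H_{\tau,\sigma}(x,y)$, computed with its own $\sigma$. For each signature that occurs, route the first call with that signature on its wavelength $(u,v,i)$. We try all modes and use one that routes the most calls.

\textit{Analysis.}
We first check that this is a routing. Each routed call lies in the graph of its wavelength by construction. Suppose that routed calls $(x,y)$ and $(x',y')$ share the wavelength $(u,v,i)$, and hence share $\sigma$. Suppose also that $(x,y')\in G_{(u,v,i)}$, as witnessed by a mode $\ell'$. Comparing~\eqref{eq:u} for $(x,y')$ and for $(x',y')$ gives
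\[
z_{\ell'}=z_\ell+a_{\sigma_1}(x')-a_{\sigma_1}(x).
\]
The two calls have the same $i$, so Lemma~\ref{lem:torus} gives $\ell'=\ell$ and $a_{\sigma_1}(x)=a_{\sigma_1}(x')$. As $\ell'=\ell$, comparing~\eqref{eq:v} for $(x,y')$ and $(x',y')$ gives $h_{\tau_1}(x)=h_{\tau_1}(x')$. The other two entries of the signature are determined by these through~\eqref{eq:v} and~\eqref{eq:u}. The two calls thus have the same signature, and so they are the same call.

Next we count the routed calls. Say that a call \emph{leads} for $(\tau,\sigma)$ if it is the first call of $M$ with its value of $H_{\tau,\sigma}$. In mode $(\tau,j)$, calls that agree in the first two entries of the signature have the same $v$ and hence the same $\sigma$. A call is therefore routed exactly when it leads for $(\tau,\sigma)$, where $\sigma$ is its own pair of seeds. For a fixed call and fixed $\tau$, this $\sigma$ takes each of its $D^2$ values once as $j$ varies. So the probability that a call is routed in a uniform mode equals the probability that it leads for a uniform $(\tau,\sigma)$. Summing over the calls, the average number routed is $\E\,|H_{\tau,\sigma}(M)|$. Since $|M|>m/2\ge32Cs^2$, Lemma~\ref{lem:spread} applies, and we obtain the following.

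\begin{lemma}
\label{lem:explicitstage}
The network above has $4s=O(\sqrt m)$ wavelengths, and the algorithm routes at least $s^2/2$ calls of every matching with more than $m/2$ calls.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By the choice of $s$ we have $s^2/2>m/(512C)$. Hence $256C$ copies of the network, used one after another on disjoint wavelengths, form an $m$-reducing network. Combine these as in Lemma~\ref{lem:stages}. There are $D^4=n^{o(1)}$ modes, and all functions involved can be evaluated in time polylogarithmic in $n$. Testing an edge thus takes time $n^{o(1)}$. Routing sorts the calls by signature once for each mode of each of $O(\lg n)$ copies, for a total time of $n^{1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:torus}]
Index the coordinates of $\Gamma$ by $\F_q\times\F_q$. Let $\ell$ range over the $q^{q/2}$ polynomials over $\F_q$ of degree less than $q/2$, and let $z_\ell$ be the $0/1$ indicator vector of the graph of $\ell$. Take inner products modulo $2q$, with values in $\{0,\dots,2q-1\}$. Then $\langle z_\ell,z_\ell\rangle=q$, whereas $\langle z_\ell,z_{\ell'}\rangle<q/2$ for $\ell'\ne\ell$. Define
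\[
\kappa_\ell(\alpha)=\left\lfloor\frac{\langle z_\ell,\alpha\rangle}{q/2}\right\rfloor .
\]
If $\kappa_\ell(\alpha)=\kappa_\ell(\alpha')$, then the integer $\theta=\langle z_\ell,\alpha'\rangle-\langle z_\ell,\alpha\rangle$ satisfies $|\theta|<q/2$. If also $z_{\ell'}=z_\ell+\alpha'-\alpha$, then $\langle z_\ell,z_{\ell'}\rangle=q+\theta>q/2$. This forces $\ell'=\ell$, and then $\alpha'=\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $h$ be a uniform member of either family, with range $B$. For every $S\subseteq[n]$,
\begin{equation}
\label{eq:ext}
\E\sum_{\beta\in B}\left|\,|S\cap h^{-1}(\beta)|-\frac{|S|}{|B|}\right|\le\frac{|S|}{16}+2C|B| .
\end{equation}
Indeed, if $|S|\ge C|B|$ then Theorem~\ref{thm:ext} bounds the left side by $|S|/16$. Otherwise it is at most $2|S|\le2C|B|$.

For $0\le i\le4$, let $T_i\le s^2$ be the number of possible values of the first $i$ entries of $H_{\tau,\sigma}$. These entries divide $M$ into $T_i$ classes, some possibly empty. Let $\Delta_i$ be the sum of $\bigl||P|-|M|/T_i\bigr|$ over these classes $P$, so that $\Delta_0=0$.

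Condition on the first $i-1$ seeds. Within each class at level $i-1$, the calls have distinct transmitters and distinct receivers. We may therefore apply~\eqref{eq:ext} to each class, with the function that defines entry $i$. Summing over the classes and using the triangle inequality,
\[
\E\,\Delta_i\le\E\,\Delta_{i-1}+|M|/16+2CT_i .
\]
Hence $\E\,\Delta_4\le|M|/4+8Cs^2\le|M|/2$. Each empty class at level $4$ contributes $|M|/s^2$ to $\Delta_4$, so the expected number of empty classes is at most $s^2/2$.
\end{proof}

\section{Lower Bound for Block Networks}
\label{sec:block}
In a block network, the blocks that a call can use are fixed in advance, and a routing assigns distinct blocks to the calls. This makes the network vulnerable to cell sampling~\cite{PTW10}. As in the lower bound of Larsen et al.~\cite{LPP23} for non-adaptive dictionaries, we sample first and then choose the input among the requests confined to the sample. A similar argument bounds the degree of dispersers~\cite{RT00}. Two further points need care here: blocks can have very different sizes, and the input must be a matching.

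\begin{proof}[Proof of Theorem~\ref{thm:block}]
The upper bound was proved in Section~\ref{sec:upper}. For the lower bound, consider a rearrangeable block network with $w$ wavelengths and put $K=w^2/n$. We assume that $K\le(\ln n)/16$ and derive a contradiction for large $n$.

Regard blocks on different wavelengths as different. For a block $\beta=A_\beta\times B_\beta$, let $s_\beta=|A_\beta|+|B_\beta|$. The blocks of one wavelength are vertex-disjoint, so $\sum_\beta s_\beta\le2nw$. Form a set $\cS$ by including each block independently with probability
\[
p_\beta=\min\{1,\ s_\beta/(16w)\}.
\]
Then $\E|\cS|\le n/8$. Say that a call is \emph{trapped} if every block containing it belongs to $\cS$. Each block carries at most one call and the network is rearrangeable, so every matching of trapped calls has size at most $|\cS|$. We show that the largest such matching has expected size at least $n/2-o(n)$, which is the desired contradiction.

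Call a block \emph{small} if $p_\beta<1$, and let $P(c)$ be the probability that the call $c$ is trapped. Using $|A_\beta||B_\beta|\le s_\beta^2/4$ and $p\ln(1/p)\le1/e$, we get
\[
\sum_c\ln\frac1{P(c)}=\sum_{\beta\text{ small}}|A_\beta||B_\beta|\ln\frac1{p_\beta}
\le\sum_{\beta\text{ small}}4ws_\beta\,p_\beta\ln\frac1{p_\beta}\le\frac{8nw^2}{e}\le3Kn^2 .
\]
Thus at least $n^2/2$ calls have $P(c)\ge e^{-6K}$. Give each such call the weight $\xi_c=1/(nP(c))$ if it is trapped. In all other cases let $\xi_c=0$. The expected total weight is at least $n/2$. For a terminal $v$, let $Z_v$ be the total weight of the calls at $v$, so that $\E Z_v\le1$.

The weights $\xi_c$ and $\xi_{c'}$ are independent unless some small block contains both calls. In every case, $\E[\xi_c\xi_{c'}]\le e^{6K}/n^2$. A small block $\beta$ contains $|A_\beta||B_\beta|s_\beta\le64w^2s_\beta$ triples $(v,c,c')$ in which $c$ and $c'$ are calls at $v$, possibly equal. Therefore
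\[
\sum_v\Var Z_v\le 64w^2\cdot2nw\cdot\frac{e^{6K}}{n^2}=\frac{128e^{6K}w^3}{n}.
\]
By Cauchy--Schwarz and the assumption on $K$,
\[
\E\sum_v\max\{Z_v-1,0\}\le\sum_v\sqrt{\Var Z_v}\le16e^{3K}w^{3/2}\le16n^{3/16}(n\ln n)^{3/4}=o(n).
\]

Now visit the terminals in turn, and at each one decrease the weights of its calls, if necessary, until their sum is at most $1$. The total decrease is at most $\sum_v\max\{Z_v-1,0\}$. What remains is a fractional matching of trapped calls with expected weight at least $n/2-o(n)$. A bipartite graph has a matching at least as large as any of its fractional matchings, which completes the proof.
\end{proof}

\section{Lower Bound for Online Routing}
\label{sec:online}
We use the standard formulation of wide-sense nonblocking networks in terms of safe states~\cite{FFP88}. A \emph{state} is a routing of a matching, written as a set of triples $(x,y,\lambda)$. A terminal is \emph{busy} if it occurs in the state, and a call is \emph{idle} if neither of its terminals is busy.

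\begin{definition}
A network is \emph{wide-sense nonblocking} if there is a nonempty family $\cF$ of states, closed under taking subsets, with the following property. For every $\rho\in\cF$ and every call $(x,y)$ that is idle in $\rho$, some $\lambda$ satisfies $\rho\cup\{(x,y,\lambda)\}\in\cF$. We call each such $\lambda$ an \emph{option} of $(x,y)$ in $\rho$.
\end{definition}

The states reachable by an online algorithm that never refuses a call form such a family, even if its decisions depend on the entire history. Since $\cF$ is closed under subsets, an idle call can only lose options as the state grows.

Fix such a network and family. By adding wavelengths with empty graphs if necessary, we may assume that $K=w^2/n\ge1$. We also assume $n\ge16$. We first reach a state in which many idle calls have $O(K)$ options, and then remove their options one at a time.

\begin{lemma}
\label{lem:few}
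In some state of $\cF$, at least $n^2/4$ idle calls have at most $16K$ options each.
\end{lemma}

\begin{proof}
Let $N_\lambda(x)$ be the neighborhood of $x$ in $G_\lambda$, and let $B_\lambda(\rho)$ be the union of $N_\lambda(x)$ over the transmitters $x$ that use $\lambda$ in $\rho$. Choose $\rho\in\cF$ to maximize
\[
\Phi(\rho)=\sum_\lambda|B_\lambda(\rho)|-4w|\rho| .
\]
As $\Phi(\rho)\ge\Phi(\emptyset)=0$, we have $|\rho|\le n/4$, so at least $9n^2/16$ calls are idle.

Suppose that $\lambda$ is an option of some call from $x$. Adding that call cannot increase $\Phi$, so $|N_\lambda(x)\setminus B_\lambda(\rho)|\le4w$. Every $y$ for which $\lambda$ is an option of $(x,y)$ lies in $N_\lambda(x)\setminus B_\lambda(\rho)$. Summing over $x$ and $\lambda$, the idle calls have at most $4nw^2=4Kn^2$ options in total. Hence at most $n^2/4$ of them have more than $16K$ options.
\end{proof}

\begin{lemma}
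\label{lem:remove}
Let $8w/n\le\delta\le1$. Suppose that in some state of $\cF$, at least $\delta n^2$ idle calls have at most $t$ options each. Then in some state of $\cF$, at least $\delta^3n^2/(2^{13}K)$ idle calls have at most $t-1$ options each.
\end{lemma}

\begin{proof}
Let $P$ be the given set of idle calls, and put
\[
k=\lfloor\delta n/32\rfloor,\qquad\Delta=\delta n/(4w),\qquad g=\lceil\Delta^2/4\rceil=\lceil\delta^2n/(64K)\rceil .
\]
Since $\delta n\ge8w\ge32$, we have $k\ge\delta n/64$ and $\Delta\ge2$. Also $g\le n$.

We perform $k$ steps. Each step adds one call to the state and \emph{marks} $g$ previously unmarked calls of $P$ that lose an option in that step. A terminal is \emph{crowded} if it belongs to at least $g/4$ marked calls.

At the start of a step, at most $kg$ calls are marked, so at most $8k$ terminals are crowded. At most $2k$ terminals have become busy in earlier steps. Set aside the calls of $P$ that are marked or have a crowded or busy terminal. Their number is at most $kg+10kn\le11kn\le\delta n^2/2$.

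At least $\delta n^2/2$ calls of $P$ remain. They are idle, so each has an option in the current state. Some $\lambda$ is thus an option of at least $\delta n^2/(2w)=2n\Delta$ of them. These calls form a subgraph of $G_\lambda$ on $2n$ vertices. Repeatedly deleting vertices of degree less than $\Delta$ leaves a nonempty subgraph $J$ of minimum degree at least $\Delta$.

Choose an edge $(x,y)$ of $J$ and add $(x,y,\lambda)$ to the state, which stays in $\cF$. Consider any $(x',y')\in J$ with $x'\ne x$, $y'\ne y$ and $(x,y')\in J$. This call is still idle. It has lost the option $\lambda$, because $y'$ now hears $x$ on that wavelength. There are at least $(\Delta-1)^2\ge\Delta^2/4$ such calls, and we mark exactly $g$ of them.

Neither $x$ nor $y$ was crowded, so fewer than $g/2$ marked calls cease to be idle in this step. After $k$ steps, the number of idle marked calls is therefore at least
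\[
\frac{kg}{2}\ge\frac12\cdot\frac{\delta n}{64}\cdot\frac{\delta^2n}{64K}=\frac{\delta^3n^2}{2^{13}K}.
\]
Each of them has at most $t-1$ options.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Let $t=\lfloor16K\rfloor$, $\gamma=1/(2^{13}K)$ and $\delta_j=\gamma^{4^j}$. Then $\delta_0\le1/4$ and $\delta_{j+1}=\delta_j^4\le\gamma\delta_j^3$. Suppose that $\delta_t\ge8w/n$. By Lemma~\ref{lem:few} and $j$ applications of Lemma~\ref{lem:remove}, for each $j\le t$ there is a state of $\cF$ in which at least $\delta_jn^2$ idle calls have at most $t-j$ options. For $j=t$ we get an idle call without options, which is impossible. Hence $\delta_t<8w/n$, and so
\[
(2^{13}K)^{4^{16K}}>\frac18\sqrt{n/K}.
\]
Taking logarithms twice gives $K=\Omega(\lg\lg n)$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:concl}
We have shown that the number of wavelengths needed to route all permutations in a passive optical network is $\Theta(\sqrt n)$, and that explicit networks attain this order. Neither block networks nor online routing algorithms can attain it.

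Theorem~\ref{thm:main} also gives a tight trade-off between wavelengths and switches, a question studied in~\cite{BH94,ABC96}. Suppose that a network may contain $S$ switches, each of which connects two incoming fibers to two outgoing fibers in one of two ways, regardless of wavelength. Every setting of the switches yields a passive network, so the argument of~\cite{BH94} gives $2^Sw^{2n}\ge n!$. For $1\le w\le\sqrt n/2$, this means $S=\Omega(n\lg(n/w^2))$.

To match this bound, choose $n'=\Theta(w^2)$ such that $w$ wavelengths suffice for a passive network with $n'$ transmitters, and let $r=\lceil n/n'\rceil$. Use the classical three-stage arrangement~\cite{Ben65}. The middle stage consists of $r$ such passive networks. Each outer stage consists of $n'$ Bene\v{s} networks on $r$ terminals, and each of these has one fiber to every middle network. The calls define a bipartite multigraph of maximum degree at most $r$ on the outer networks. A proper edge coloring with $r$ colors assigns a matching to each middle network, which then routes it. The number of switches is $O(n'r\lg r)=O(n\lg(n/w^2))$.

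The main question left open is the optimal number of wavelengths in a wide-sense nonblocking network, which lies between $\Omega(\sqrt{n\lg\lg n})$ and $O(\sqrt{n\lg n})$. Our lower bound is limited by Lemma~\ref{lem:remove}, where removing one option cubes the density $\delta$. If the loss could be reduced to a polylogarithmic factor, the bound would become $\Omega(\sqrt{n\lg n/\lg\lg n})$. A second question is the leading constant in Theorem~\ref{thm:main}. We have made no attempt to optimize ours, and it is far from the $1/\sqrt e$ given by counting.

\end{document}
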